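\documentclass[a4paper,superscriptaddress]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cms}{\,{\rm cm^3\,s^{-1}}}
\newcommand{\Hb}{\mathcal H}
\begin{document}

\title{Upper bounds on the annihilation of singlet fermionic dark matter into two photons, on and off resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study singlet fermionic cold dark matter (CDM) with a pseudo-scalar mediator, for which a numerical scan suggested that the two-photon cross section can approach the H.E.S.S. limit at masses above 1 TeV. We replace the scan by analytic bounds valid for all couplings. Unless the squared mediator mass is within 10\% of the annihilation threshold, the relic density keeps the cross section below $1.1\times10^{-31}\cms$, about 2000 times under the 2026 H.E.S.S. limit. To cover the resonance, we bound the halo annihilation rate of a relic whose cross section has an arbitrary velocity dependence. Let $r$ be the ratio of the velocity dispersions at decoupling and in the halo. If self-scattering keeps the CDM Maxwellian, the enhancement is at most of order $r^{7/5}$, and this exponent is optimal. Without self-scattering, the full Boltzmann equation limits it to order $r\ln^{3/2}r$. We also show that, for a small portal coupling, Higgs decays give over 100 times more photons than the line within the H.E.S.S. energy resolution.
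\end{abstract}

\maketitle

\section{Introduction}
The abundance of cold dark matter (CDM) is known to about one percent \cite{planck},
\begin{equation}
\Omega_{DM}h^2=0.120\pm0.001 .\label{omega}
\end{equation}
This number limits how fast CDM annihilated in the early universe. Gamma-ray telescopes limit how fast it annihilates today, at much lower velocities. For an Einasto profile, the 2026 H.E.S.S. line search gives $2.3\times10^{-28}$, $6.5\times10^{-28}$ and $2.4\times10^{-27}\cms$ at masses of 1, 2.9 and 10 TeV \cite{hessline}. The same survey limits the $W^+W^-$ channel to $3.7\times10^{-26}\cms$ at 1.5 TeV \cite{hesscont}.

A simple CDM candidate is a singlet fermion coupled to a pseudo-scalar that mixes with the Higgs boson of the standard model (SM) \cite{ghorbani}. Ettefaghi, Moazzemi and Yazdani Najafabadi \cite{source} computed its annihilation into two photons. They scanned the parameters at two mixing angles, $\sin\theta=0.01$ and $0.1$, and estimated the abundance from the cross section at freeze-out. They found no conflict with H.E.S.S., and reported that some models with heavy CDM come close to its limit.

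Such a scan cannot settle how large the signal may be. Near a resonance the cross section grows at low velocity \cite{ibe}, and annihilation continues long after freeze-out. Bi, Yin and Yuan \cite{bi} found that kinetic decoupling then limits the Breit--Wigner enhancement to $O(10^2)$, taking the CDM temperature to redshift freely. However, annihilation of slow pairs also heats the CDM. The coupled equations for this effect are due to van den Aarssen, Bringmann and Goedecke \cite{abg}. They have been solved for Sommerfeld enhancement \cite{abg,binder} and for resonances \cite{duch,belanger}, with analytic approximations for a narrow resonance in Ref.~\cite{belanger}. Each of these works assumes a particular form of the cross section. For the scalar Higgs portal, it is also known that the relic density works against a visible line \cite{scott}, and that radiation from $W$ bosons hides it at large mass \cite{duerr}.

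In this paper we obtain the following results.
\begin{itemize}
\item A closed bound on the two-photon cross section of Ref.~\cite{source}, Eq.~(\ref{main}). It holds for all couplings and mediator masses, and does not assume a thermal momentum distribution.
\item Two bounds on the halo annihilation rate, Eqs.~(\ref{boundA}) and (\ref{boundB}), valid for every velocity dependence and hence not tied to this model. To our knowledge they are new. We do not claim the behavior of a single narrow resonance as new; the point of Eq.~(\ref{boundA}) is that no cross section can exceed it by more than a constant factor.
\item A lower bound on the photon yield from Higgs decays near the line, Eq.~(\ref{box}).
\end{itemize}

Section II describes the model. The relic density bounds are derived in Sec.~III and applied to photons in Sec.~IV. Section V contains our conclusions, and three longer calculations are left to the appendices.

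\section{The model}
The SM is extended by a Dirac singlet $\chi$ and a real pseudo-scalar $\phi$ \cite{ghorbani,source}:
\begin{equation}
\mathcal L=\mathcal L_{\rm SM}+\bar\chi(i\!\not\!\partial-m_\chi)\chi-ig_s\phi\,\bar\chi\gamma^5\chi+\frac12(\partial\phi)^2-\frac12m_0^2\phi^2-\frac{\lambda}{4!}\phi^4-\lambda_2H^\dagger H\phi^2 .
\end{equation}
We write $\phi=v_\phi+S$ and $H^T=(0,v_H+\tilde h)/\sqrt2$, with $v_H=246$ GeV. The mass eigenstates are $h=\sin\theta\,S+\cos\theta\,\tilde h$, with $m_h=125$ GeV, and $\rho=\cos\theta\,S-\sin\theta\,\tilde h$.

The expectation value $v_\phi$ contributes to the fermion mass. After the usual chiral rotation \cite{fedderke}, the interaction is $-S\bar\chi(y_S+iy_P\gamma^5)\chi$, and the physical mass and couplings are
\begin{equation}
M=\sqrt{m_\chi^2+g_s^2v_\phi^2},\qquad y_P=\frac{g_sm_\chi}{M},\qquad y_S=\frac{g_s^2v_\phi}{M}.
\end{equation}
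Our bounds hold for any $y_P$ and $y_S$. They therefore also cover the choice $y_S=0$, $M=m_\chi$ made in Ref.~\cite{source}.

At leading order, the final states $X=WW,ZZ,\gamma\gamma$ are reached only through the $s$-channel $S$--$\tilde h$ propagator,
\begin{equation}
D(s)=\sin\theta\cos\theta\left[\frac1{s-m_h^2}-\frac1{s-m_\rho^2+im_\rho\Gamma_\rho}\right]=\frac{\rm const}{(s-m_h^2)(s-m_\rho^2+im_\rho\Gamma_\rho)} .
\end{equation}
The width of $h$ is negligible at the energies considered here. The spin average of the squared fermion bilinear is $s(y_P^2+y_S^2\beta^2)/2$, where $\beta^2=1-4M^2/s$. Hence
\begin{equation}
2\beta\,\sigma_X(s)=(y_P^2+y_S^2\beta^2)\,|D(s)|^2\sqrt s\;\Gamma_X(\sqrt s).\label{fact}
\end{equation}
Here $\Gamma_X(\sqrt s)$ is the partial width of a SM Higgs boson of mass $\sqrt s$. With $\tau_i=4m_i^2/s$ one has \cite{djouadi}
\begin{equation}
\Gamma_{WW}=\frac{s^{3/2}\varphi_W}{16\pi v_H^2},\qquad \Gamma_{ZZ}=\frac{s^{3/2}\varphi_Z}{32\pi v_H^2},\qquad \varphi_i=\sqrt{1-\tau_i}\left(1-\tau_i+\tfrac34\tau_i^2\right).\label{widths}
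\end{equation}

We measure the distance from the resonance by
\begin{equation}
\delta=\frac{|4M^2-m_\rho^2+im_\rho\Gamma_\rho|}{4M^2}.
\end{equation}
For $M\ge1$ TeV and any $m_\rho$,
\begin{equation}
\delta\ge\min\left\{0.1,\ 1.5\sin^2\theta\,(M/{\rm TeV})^2\right\}.\label{deltamin}
\end{equation}
Indeed, if $\delta<0.1$ then $m_\rho^2>3.6M^2$. Equation (\ref{widths}) then gives $\Gamma_\rho\ge1.47\sin^2\theta\,m_\rho^3/(16\pi v_H^2)$, and Eq.~(\ref{deltamin}) follows from $\delta\ge m_\rho\Gamma_\rho/4M^2$.

\section{The relic density}
We assume the standard cosmology, and that $\chi$ and $\bar\chi$ have equal distributions and make up all of the CDM. Let $n$ be their total density and $v$ the M\o ller velocity, and define
\begin{equation}
\Sigma_X=\tfrac12\langle\sigma_Xv\rangle,\qquad \Sigma=\sum_X\Sigma_X ,
\end{equation}
where the sum runs over all channels. With the factor $1/2$, $\Sigma_X$ can be compared directly with the H.E.S.S. limits, which refer to self-conjugate particles. Once pair creation has stopped,
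\begin{equation}
\dot n+3\Hb n=-\Sigma n^2,\label{boltz}
\end{equation}
where $\Hb=\dot a/a$ is the Hubble rate. The average is taken over the actual momentum distribution.

\subsection{A bound in terms of the distance from the resonance}
Let $M\ge1$ TeV and $x=M/T$, where $T$ is the plasma temperature. Suppose that Eq.~(\ref{boltz}) holds for $x_1\le x\le x_2$. In this interval we ask only that the distribution be isotropic, with $\langle p^2\rangle\le3\kappa MT$. Kinetic equilibrium corresponds to $\kappa\simeq1$, and any colder distribution is allowed.

Let $Y$ be the ratio of $n$ to the entropy density. Equation (\ref{boltz}) reads $d(1/Y)/dT=-\sqrt{\pi/45}\,M_{Pl}\,g_*^{1/2}\Sigma$ \cite{gg}. Since $Y$ decreases to its present value, $4.37\times10^{-10}\,{\rm GeV}/M$,
\begin{equation}
\int_{x_1}^{x_2}g_*^{1/2}\,\Sigma\,\frac{dx}{x^2}\le\Sigma_*\equiv8.3\times10^{-27}\cms .\label{sumrule}
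\end{equation}

Let $\Sigma^0_X$ be the value of $\Sigma_X$ for particles at rest, let $\Sigma_V^0=\Sigma^0_{WW}+\Sigma^0_{ZZ}$, and put $z=s/4M^2-1$. The functions $s^3/(s-m_h^2)^2$ and $\varphi_i$ increase with $s$, while $|s-m_\rho^2+im_\rho\Gamma_\rho|\le4M^2(\delta+z)$. We drop the $y_S^2$ term and all other channels. With $v=s\beta/(2E_1E_2)$, Eq.~(\ref{fact}) gives
\begin{equation}
\tfrac12\sigma v\ge\Sigma_V^0\,\frac{M^2}{E_1E_2}\,\frac{\delta^2}{(\delta+z)^2}.
\end{equation}
The right side is convex in $(E_1,E_2,z)$, because its logarithm is. Isotropy gives $\langle z\rangle=(\langle E\rangle^2-M^2)/2M^2$, and $\langle E\rangle^2\le M^2(1+3\kappa/x)$. By Jensen's inequality,
\begin{equation}
\Sigma\ge\Sigma^0_V\left(1+\frac{3\kappa}{x_1}\right)^{-1}\left(1+\frac{3\kappa}{2x\delta}\right)^{-2}.
\end{equation}
We insert this in Eq.~(\ref{sumrule}) and integrate. If $g_{\min}$ is the least value of $g_*$ in the interval, the result is
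\begin{equation}
\Sigma_V^0\le\frac{\Sigma_*}{g_{\min}^{1/2}}\,\frac{x_1x_2}{x_2-x_1}\left(1+\frac{3\kappa}{x_1}\right)\left(1+\frac{3\kappa}{2x_1\delta}\right)\left(1+\frac{3\kappa}{2x_2\delta}\right).\label{off}
\end{equation}

\subsection{Bounds for an arbitrary velocity dependence}
Equation (\ref{off}) uses the fixed-width cross section, as does Ref.~\cite{source}, and it diverges as $\delta\to0$. We now let $\hat\sigma(u)=\sigma v/2$ be any non-negative function of the non-relativistic relative speed $u$, with finite thermal averages. This includes several resonances, running widths and Sommerfeld factors. For a Maxwellian of temperature $T_\chi=Mw^2$,
\begin{equation}
\Sigma(w)=\int_0^\infty P_w(u)\,\hat\sigma(u)\,du,\qquad P_w(u)=\frac{u^2}{2\sqrt\pi\,w^3}\,e^{-u^2/4w^2}.\label{maxw}
\end{equation}
We want to bound $\Sigma(w_0)$, where $w_0$ is the one-dimensional velocity dispersion in the halo.

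Choose any scale factor $a_d$ after which pair creation and scattering on the plasma are negligible. Let the CDM be Maxwellian at that time, with dispersion $w_d>w_0$. We set $a=1$ today and denote the present mean density by $n_0$. In the radiation era the pressure is at most a third of the energy density, so $\Hb a^2$ is non-decreasing. It tends to $\Hb_r=\Hb_0\sqrt{\Omega_r}=2.1\times10^{-20}\,{\rm s}^{-1}$. As usual in freeze-out calculations, we continue this era indefinitely, with $na^3\to n_0$. Define
\begin{equation}
\Sigma_d=\frac{\Hb_ra_d}{n_0}\simeq1.42\times10^{-27}\,x_d\left(\frac{80}{g_{*S}}\right)^{1/3}\cms,\qquad B=\frac{\Sigma(w_0)}{\Sigma_d},\qquad r=\frac{w_d}{w_0},
\end{equation}
where $x_d$ and the entropy degrees of freedom $g_{*S}$ are evaluated at $a_d$. Finally, let $Q=n\Sigma/\Hb$, let $Q_d$ be its value at $a_d$, and put $\bar Q=\max(Q_d,8/7)$. The following statements hold for every $\hat\sigma$.

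\medskip
\noindent{\it (a) If self-scattering keeps the distribution Maxwellian, then}
\begin{equation}
B\le\bar Q+(8/7)^{4/5}\,Q_d^{1/5}\,r^{7/5}.\label{boundA}
\end{equation}
{\it The exponent cannot be lowered: for $Q_d=8/7$ and constant $\Hb a^2$, a narrow resonance gives $B\ge0.28\,r^{7/5}$.}

\medskip
\noindent{\it (b) If there is no self-scattering, and the distribution obeys the full Boltzmann equation, then for every $K>0$}
\begin{equation}
B\le0.37\,r\,\ln^{3/2}(8\bar Qr^2)+Q_d\left[0.4K^3+r^3e^{-K^2(1-r^{-2})/4}\right].\label{boundB}
\end{equation}
{\it Taking $K^2=12\ln r$ gives $B=O(r\ln^{3/2}r)$ at fixed $Q_d$.}
\medskip

We prove Eq.~(\ref{boundA}) here. Its optimality is shown in Appendix A, and (b) is proved in Appendix B.

Let $\bar\epsilon\ge0$ be the mean of $u^2/4w^2$ with weight $P_w\hat\sigma$. Differentiating Eq.~(\ref{maxw}) gives
\begin{equation}
k\equiv-\frac{d\ln\Sigma}{d\ln w}=3-2\bar\epsilon\le3 .
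\end{equation}
This is the only property of the cross section that we need. An annihilating pair removes, on average, a kinetic energy $(3/2+\bar\epsilon)T_\chi$, whereas a typical pair carries $3T_\chi$. Energy balance then gives the known temperature equation \cite{abg}, in the form $\dot T_\chi/T_\chi=-2\Hb+kn\Sigma/6$. Let a prime denote $d/d\ln a$. Using Eq.~(\ref{boltz}) and $(\ln\Hb)'\ge-2$, we find
\begin{equation}
(\ln w)'=-1+\frac{kQ}{12},\qquad (\ln Q)'\le k-1-\left(1+\frac{k^2}{12}\right)Q .\label{system}
\end{equation}

This system has two monotone quantities. The first follows by direct substitution:
\begin{equation}
\left[\ln(w^7a^5Q)\right]'\le-(3-k)\left[1+\frac{(4-k)Q}{12}\right]\le0 .\label{lyap}
\end{equation}
For the second, put $\mu=1/Q$. Equation (\ref{system}) gives
\begin{equation}
\mu'-\left(\frac78-\mu\right)\ge\frac18+\frac{k^2}{12}+(2-k)\mu .
\end{equation}
The right side is positive for $k\le2$. For $2<k\le3$ and $\mu\le7/8$, it is at least $(3-k)(15-2k)/24\ge0$. Therefore $a\max(7/8-\mu,0)$ never increases. With $A=a/a_d$, this implies
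\begin{equation}
Q\le\bar Q,\qquad Q\,(1-A^{-1})\le\frac87 .\label{Qbound}
\end{equation}

By Eqs.~(\ref{system}) and (\ref{Qbound}), $\limsup(\ln w)'\le-5/7$. The cosmic dispersion thus passes through $w_0$ at some finite $A$. At that moment $\Sigma(w_0)=Q\Hb/n\le QA\Sigma_d$, since $na^3\ge n_0$ and $\Hb a^2\le\Hb_r$. Equation (\ref{lyap}) gives $A\le(Q_d/Q)^{1/5}r^{7/5}$. Consequently
\begin{equation}
B\le Q+QA(1-A^{-1})\le\bar Q+\left[Q(1-A^{-1})\right]^{4/5}Q_d^{1/5}r^{7/5},
\end{equation}
and Eq.~(\ref{Qbound}) completes the proof.

\section{Annihilation of CDM particles into two photons}
The one-loop width is \cite{djouadi}
\begin{equation}
\Gamma_{\gamma\gamma}=\frac{\alpha^2s^{3/2}}{256\pi^3v_H^2}\,|F|^2,\qquad F=F_W+\tfrac43F_t ,
\end{equation}
where we keep the $W$ and top loops, as in Ref.~\cite{source}. All parameters of the dark sector cancel in the ratio formed from Eq.~(\ref{fact}):
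\begin{equation}
R(s)\equiv\frac{\sigma_{\gamma\gamma}}{\sigma_{WW}}=\frac{\alpha^2|F|^2}{16\pi^2\varphi_W}.
\end{equation}
This cancellation is familiar from other Higgs portal models \cite{duerr,luque}. A Sommerfeld factor also cancels, because both channels start from the same vertex. At $s=4M^2$, the values of $10^6R$ are $0.64$, $1.25$, $1.34$ and $1.37$ for $M=0.5$, 1, 1.5 and 3 TeV. Appendix C shows that, for all $\sqrt s\ge2$ TeV,
\begin{equation}
R\le1.8\times10^{-6},\qquad \sigma_{\gamma\gamma}\le1.2\times10^{-6}\,(\sigma_{WW}+\sigma_{ZZ}).\label{ratio}
\end{equation}

We first combine this with Eq.~(\ref{off}). We take $x_1=40$, well after chemical decoupling, and $\kappa=2$, which lets the CDM be almost twice as hot as the plasma. For $x_2=10^3$ we have $T\ge1$ GeV and $g_*^{1/2}\ge8$. Thus, for $M\ge1$ TeV,
\begin{equation}
\boxed{\ \Sigma^0_{\gamma\gamma}\le6.0\times10^{-32}\left(1+\frac{0.075}{\delta}\right)\left(1+\frac{0.003}{\delta}\right)\cms .\ }\label{main}
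\end{equation}
For small $\delta$ it is better to take $x_2=10^5$, for which $T\ge10$ MeV and $g_*^{1/2}\ge3.2$:
\begin{equation}
\Sigma^0_{\gamma\gamma}\le1.44\times10^{-31}\left(1+\frac{0.075}{\delta}\right)\left(1+\frac{3\times10^{-5}}{\delta}\right)\cms .\label{main2}
\end{equation}
The quantity computed in Ref.~\cite{source} is $2\Sigma^0_{\gamma\gamma}$.

Table \ref{tab} lists the consequences. Every entry is below the H.E.S.S. limits quoted in the Introduction. The last row covers both mixing angles of Ref.~\cite{source} for all couplings and mediator masses, including the pole. That work found that lighter mediators bring the signal closer to the limit. The first row shows that, for $m_\rho\le1$ TeV, a gap of more than a factor 3000 remains. To come within a factor 10 of $2.3\times10^{-28}\cms$, one needs $\delta<10^{-3}$.

\begin{table}[ht]
\caption{Upper bounds for $M\ge1$ TeV from Eqs.~(\ref{deltamin}), (\ref{main}) and (\ref{main2}). Parameters not mentioned are arbitrary.}\label{tab}
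\begin{ruledtabular}
\begin{tabular}{lcc}
Region & lower bound on $\delta$ & upper bound on $\Sigma^0_{\gamma\gamma}$ (cm$^3$ s$^{-1}$)\\ \hline
$m_\rho\le1$ TeV & $0.75$ & $6.7\times10^{-32}$\\
$|m_\rho^2/4M^2-1|\ge0.1$ & $0.1$ & $1.1\times10^{-31}$\\
$|\sin\theta|\ge0.1$ & $0.015$ & $4.4\times10^{-31}$\\
$|m_\rho^2/4M^2-1|\ge10^{-3}$ & $10^{-3}$ & $1.2\times10^{-29}$\\
$|\sin\theta|\ge0.01$ & $1.5\times10^{-4}$ & $8.7\times10^{-29}$
\end{tabular}
\end{ruledtabular}
\end{table}

For smaller $\delta$, or when the fixed-width formula fails, Eq.~(\ref{ratio}) gives the halo rate
\begin{equation}
\Sigma_{\gamma\gamma}\le1.2\times10^{-6}\,B\,\Sigma_d ,
\end{equation}
with $B$ bounded by Eq.~(\ref{boundA}) or (\ref{boundB}). As an illustration, take $x_d=100$, $g_{*S}=80$, $w_d=0.1$, $Q_d=2$ and $w_0=150$ km/s, so that $r=200$. Case (a) gives $B\le2.2\times10^3$ and $\Sigma_{\gamma\gamma}\le4\times10^{-28}\cms$. Case (b), with $K=8$, gives $B\le4.1\times10^3$ and $\Sigma_{\gamma\gamma}\le7\times10^{-28}\cms$. With these initial data, no tuning reaches the H.E.S.S. limit at 10 TeV. In case (a) the dependence on the initial data is weak: for $w_d^2=1/x_d$, the leading term scales as $x_d^{3/10}Q_d^{1/5}$.

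Near 1 TeV these ceilings alone do not exclude a visible line, but such a line would come with a very bright continuum. By Eq.~(\ref{ratio}), $\Sigma_{\gamma\gamma}=2.3\times10^{-28}\cms$ requires $\Sigma_{WW}>1.2\times10^{-22}\cms$. Since other channels only add photons, we apply the $W^+W^-$ limit of Ref.~\cite{hesscont} to $\Sigma_{WW}$. For the Einasto profile this gives
\begin{equation}
\Sigma_{\gamma\gamma}\le5.0\times10^{-32}\cms\qquad(M=1.5\ {\rm TeV}),
\end{equation}
on or off resonance and for any thermal history. The line search also counts half of the $\gamma Z$ rate. That channel obeys Eq.~(\ref{fact}) too, and the width in Ref.~\cite{djouadi} shows that it adds a fraction $\cot^22\theta_W\simeq0.4$ at large mass.

Finally, the line is not the main source of photons near $E_\gamma=M$. To first order in $\lambda_2$, the dark sector acts as a source for $H^\dagger H\supset v_H\tilde h+\tilde h^2/2$. The contact and $s$-channel amplitudes for $hh$ then add up to a factor $1+3m_h^2/(s-m_h^2)$, so that
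\begin{equation}
\frac{\sigma_{hh}}{\sigma_{WW}}=\frac{\beta_h}{2\varphi_W}\left(1+\frac{2m_h^2}{s}\right)^2\ge\frac{\beta_h}2,\qquad\beta_h=\sqrt{1-\frac{4m_h^2}{s}} .
\end{equation}
Each Higgs boson decays to two photons with probability $b_h=2.27\times10^{-3}$. At $s=4M^2$ these photons are uniformly distributed between $M(1-\beta_h)/2$ and $M(1+\beta_h)/2$; such box spectra are studied in Refs.~\cite{ibarra,bernal}. Put $\eta_h=(1-\beta_h)/2$ and let $\eta_h<\eta<1/2$. Each $hh$ event yields on average $4b_h(\eta-\eta_h)/\beta_h$ photons above $(1-\eta)M$, and each line event yields two. Hence
\begin{equation}
\frac{N_{\rm box}}{N_{\gamma\gamma}}\ge\frac{b_h(\eta-\eta_h)}{R}.\label{box}
\end{equation}
For $M\ge1$ TeV we have $\eta_h<0.004$. At the H.E.S.S. resolution, $\eta=0.1$, the ratio exceeds 120.

\section{Summary and conclusions}
We have bounded the two-photon annihilation of singlet fermionic CDM heavier than 1 TeV without scanning its parameters. The relic density gives Eq.~(\ref{main}), which lies more than three orders of magnitude below the H.E.S.S. limit away from the resonance. At the order considered in Ref.~\cite{source}, a signal comparable to that limit is possible only for $\delta<10^{-3}$. It would also require a $W^+W^-$ rate over $5\times10^5$ times the line rate.

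On the resonance the enhancement is still limited, because the CDM had to survive the epoch in which its cosmic velocity dispersion equalled that of the halo today. Equations (\ref{boundA}) and (\ref{boundB}) make this quantitative for any cross section. At $Q_d=8/7$ and large $r$, the first is within a factor of about four of the best possible bound over all cross sections.

These two equations treat the limits of fast and of absent self-scattering. We have not proved a bound for intermediate rates, and we do not claim that the logarithm in Eq.~(\ref{boundB}) is optimal. The branching ratios are those of leading order.

\appendix
\section{Optimality of the exponent 7/5}
Take $\Hb a^2=\Hb_r$, $Q_d=8/7$ and a narrow resonance at $u=2w_0$. Then $\bar\epsilon=\epsilon\equiv w_0^2/w^2$, and equality holds in Eq.~(\ref{system}) and in the first step of Eq.~(\ref{lyap}). The equations for $w$ and $Q$ do not involve the strength of the resonance. We may therefore choose the initial density so that $na^3\to n_0$, and then choose the strength so that $Q_d=8/7$.

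By Eq.~(\ref{Qbound}), $Q\le8/7$ at all times, so $(\ln\epsilon)'\ge10/7$. Let the subscript 1 mark the time at which $\epsilon=1$. Integrating Eq.~(\ref{lyap}) with $d\ln a\le\frac7{10}d\epsilon/\epsilon$ gives
\begin{equation}
\ln\frac{A_1^5Q_1}{r^7Q_d}\ge-\frac7{10}\int_0^12\left[1+\frac2{21}(1+2\epsilon)\right]d\epsilon=-\frac53 .
\end{equation}
Similarly, Eq.~(\ref{system}) gives $(\ln Q)'\ge-6\epsilon/7-8\epsilon^2/21$, and so $Q_1\ge\frac87e^{-11/15}>0.548$.

The maximum of $\Sigma\propto\epsilon^{3/2}e^{-\epsilon}$ is below $1.115\,\Sigma(w_0)$. Integrating $d(na^3)^{-1}/dt=\Sigma/a^3$ from $a_1$ onward then gives $n_1a_1^3/n_0\le1+1.115\,Q_1$. Therefore
\begin{equation}
B=Q_1A_1\frac{n_0}{n_1a_1^3}\ge e^{-1/3}\left(\frac87\right)^{1/5}\frac{Q_1^{4/5}}{1+1.115\,Q_1}\,r^{7/5}\ge0.28\,r^{7/5}.
\end{equation}
The last step uses that the function of $Q_1$ increases on $[0.548,8/7]$.

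\section{The bound without self-scattering}
Label each particle by its velocity $\mathbf v$ at $a_d$. Let $G(\mathbf v,t)$ be the distribution of the survivors, starting from the normalized Maxwellian $G_d$. With $U=|\mathbf v-\mathbf v'|$, the Boltzmann equation is
\begin{equation}
\partial_t\ln G(\mathbf v,t)=-\frac{n_da_d^3}{a^3}\int d^3v'\,G(\mathbf v',t)\,\hat\sigma(Ua_d/a).
\end{equation}
Thus $G$ decreases to a limit $\nu f$, where $f$ is normalized and $\nu=n_0/(n_da_d^3)$. We integrate over time, using $G\ge\nu f$ and $dt/a^3\ge da/(\Hb_ra^2)$:
\begin{equation}
\ln\frac{G_d(\mathbf v)}{\nu f(\mathbf v)}\ge\frac1{\Sigma_d}\int d^3v'\,f(\mathbf v')\,\frac{I(U)}{U},\qquad I(U)=\int_0^U\hat\sigma(u)\,du .
\end{equation}
Now multiply by $f(\mathbf v)$ and integrate. Let $\langle\cdot\rangle_f$ be the average over independent $\mathbf v,\mathbf v'$ drawn from $f$, and put $u_K=Kw_0$. Then
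\begin{equation}
\ln\frac1\nu-\int d^3v\,f\ln\frac f{G_d}\ \ge\ \frac{I(u_K)}{\Sigma_d}\left\langle\frac{\Theta(U-u_K)}U\right\rangle_f .\label{entropy}
\end{equation}

Let $\xi=\langle\mathbf v^2\rangle_f/w_d^2$, and let $q$ be the probability that $U<u_K$. Since $\langle U^2\rangle_f\le2\xi w_d^2$, H\"older's inequality bounds the average in Eq.~(\ref{entropy}) from below by $(1-q)^{3/2}/(w_d\sqrt{2\xi})$. The relative entropy of $f$ with respect to a Maxwellian of dispersion $2w_d$ is non-negative, which gives $\int f\ln(f/G_d)\ge3\xi/8-\ln8$. With $\Lambda=\ln(8/\nu)$ we obtain
\begin{equation}
(1-q)^{3/2}I(u_K)\le\Sigma_dw_d\sqrt{2\xi}\left(\Lambda-\frac{3\xi}8\right)\le\frac89\,\Sigma_dw_d\,\Lambda^{3/2},\label{Ibound}
\end{equation}
the maximum being at $\xi=8\Lambda/9$.

Split $B=B_<+B_>$ according to whether $u<u_K$ or $u\ge u_K$ in Eq.~(\ref{maxw}). The maximum of $P_{w_0}$ is $2/(e\sqrt\pi w_0)$, so Eq.~(\ref{Ibound}) gives
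\begin{equation}
(1-q)^{3/2}B_<\le0.37\,r\Lambda^{3/2}.
\end{equation}
The definition of $Q_d$ implies $\Sigma(w_d)\le\nu Q_d\Sigma_d$. Also, $P_{w_0}/P_{w_d}=r^3\exp[-u^2(1-r^{-2})/4w_0^2]$. Hence
\begin{equation}
B\le\nu Q_dr^3,\qquad B_>\le Q_dr^3e^{-K^2(1-r^{-2})/4}.\label{Bnu}
\end{equation}
Since $f\le G_d/\nu\le(2\pi w_d^2)^{-3/2}/\nu$, we have $q\le0.266K^3/(\nu r^3)$, and so $qB\le0.266K^3Q_d$. The inequality $1\le(1-q)^{3/2}+3q/2$ now gives
\begin{equation}
B_<\le0.37\,r\Lambda^{3/2}+0.4K^3Q_d .
\end{equation}
If $B\ge r$, Eq.~(\ref{Bnu}) implies $\Lambda\le\ln(8\bar Qr^2)$, and Eq.~(\ref{boundB}) follows. If $B<r$, Eq.~(\ref{boundB}) holds because $0.37\ln^{3/2}(64/7)>1$.

\section{The loop function}
We use $\alpha=1/137.04$, $m_W=80.38$ GeV, $m_Z=91.19$ GeV and $m_t=172.5$ GeV. For $\tau<1$ the loop functions are \cite{djouadi}
\begin{equation}
F_W=2+3\tau_W-\tfrac34\tau_W(2-\tau_W)(L_W-i\pi)^2,\qquad F_t=-2\tau_t\left[1-\tfrac14(1-\tau_t)(L_t-i\pi)^2\right],
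\end{equation}
where $L_i=\ln[(1+\sqrt{1-\tau_i})^2/\tau_i]\le\ell_i\equiv\ln(4/\tau_i)$. For $\sqrt s\ge2$ TeV we have $\tau_W\le0.0065$, $\tau_t\le0.030$, $L_W>6$ and $L_t>4.8$. It follows that
\begin{gather}
1.5<2-\tfrac32\tau_W\ell_W^2\le{\rm Re}\,F_W\le2,\qquad 0\le{\rm Im}\,F_W\le3\pi\tau_W\ell_W<0.40,\\
-0.08\le\tfrac43{\rm Re}\,F_t\le\tfrac23\tau_t(\ell_t^2-\pi^2-4)<0.202,\qquad 0\le-\tfrac43{\rm Im}\,F_t\le\tfrac{4\pi}3\tau_t\ell_t<0.615 .
\end{gather}
The functions $\tau\ell$, $\tau\ell^2$ and $\tau(\ell^2-\pi^2-4)$ increase for $\tau\le0.030$, so each was evaluated at the largest allowed $\tau$. The two imaginary parts have opposite signs, and therefore $|F|^2\le2.202^2+0.615^2<5.23$. Together with $0.990\le\varphi_W\le1$ and $\varphi_Z\ge0.987$, this proves Eq.~(\ref{ratio}).

\end{document}
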